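\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\MCG}{{\rm MCG}(\Sigma)}
\newcommand{\G}{\Gamma}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\St}{{\rm St}}

\newtheorem{introthm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\title{Normal closures of big Dehn twists:\\ a proof without plate spinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dahmani's theorem that the normal closure of a big power of one or several Dehn twists has a presentation whose relators are commutators of twists about disjoint curves. The proof works for every sufficiently large exponent, with no divisibility condition. It builds the group as a tower of semidirect products with right-angled Artin groups, and it uses no projection complex, no colouring of curves and no transfinite induction.
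\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $\Sigma$ be a connected orientable surface, closed or with finitely many punctures, and let $\MCG$ be its mapping class group. A \emph{curve} is the isotopy class of a simple closed curve that bounds neither a disc nor a once-punctured disc. Each curve $c$ carries a Dehn twist $T_c$. Twists about disjoint curves commute, and $fT_cf^{-1}=T_{fc}$ for every mapping class $f$.

Other relations, such as the braid and lantern relations, tend to disappear when the twists are raised to a large power. Koberda \cite{K} showed that large powers of finitely many twists generate the expected right-angled Artin group. His exponent depends on the curves, so this does not describe any normal subgroup. Ivanov \cite[\S 12]{I} asked whether the $N$-th powers of \emph{all} twists satisfy only the obvious relations.

For a pseudo-Anosov class, Dahmani, Guirardel and Osin \cite{DGO} proved that the normal closure of a suitable power is free. Their tool is a growing family of convex sets, called windmills. Clay, Mangahas and Margalit \cite{CMM} adapted windmills to the projection complexes of \cite{BBF}, and that argument was streamlined in \cite{B+}. These works produce free products, and need distinct supports to overlap. Ivanov's question, where supports can be disjoint, was answered by Dahmani \cite{D}, whose proof is the only one we know. We reprove his theorem in the following form.

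\begin{introthm}\label{thm:intro}
There is an integer $N_0=N_0(\Sigma)$ with the following property. Let $N\geq N_0$, let $\C$ be a non-empty $\MCG$-invariant set of curves, and let $\G$ be the group generated by the $T_c^N$, $c\in\C$. Then there is an infinite subset $\calS\subset\C$ such that
\[
\G=\big\langle\, T_c^N,\ c\in\calS \ \big|\ [\,T_c^N,\ fT_{c'}^Nf^{-1}\,]\,\big\rangle ,
\]
with one relator for each $c,c'\in\calS$ and each word $f$ in the generators such that $c$ and $fc'$ are disjoint.

The group $\G$ is also presented by the generators $T_c^N$, $c\in\C$, and the relations $T_c^NT_e^NT_c^{-N}=T_{e'}^N$, where $e'=T_c^Ne$.
\end{introthm}

If $\C$ is a single orbit, $\G$ is the normal closure of the $N$-th power of a twist. If $\C$ is the set of all curves, $\G$ is generated by the $N$-th powers of all twists. These are the two cases of \cite[Theorem 1]{D}, where $N$ is required to be a multiple of $N_0$.

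We now describe the proof. In \cite{D}, the curves are split into finitely many colours, each with its own projection complex. The windmill is unfolded in one colour at a time. This damages its convexity in the other colours, which are repaired in turn, in a process indexed by countable ordinals. We keep from \cite{D} the use of windmills, and the idea of adding the curves from which the windmill is seen under a large angle. Three changes shorten the argument.

First, we add all the available curves at once, whether they cross or not. The new twists generate a right-angled Artin group, by a ping-pong in the style of \cite{K,CLM}, and the new group is its semidirect product with the old one. The new windmill is convex with the \emph{same} constant as the old one. Nothing needs repair, and the process is indexed by the integers.

Second, the windmill can be based at any curve. This computes the stabiliser of that curve, which is all that is needed to turn the semidirect products into commutator relations.

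Third, we measure angles at a curve $e$ with the ratio $i(x,y)/(i(x,e)\,i(y,e))$ of intersection numbers. The Behrstock inequality \cite{Beh} then takes one line. Related comparisons of intersection numbers appear in Hamidi-Tehrani's ping-pong \cite{HT}, and in Leininger's proof of that inequality, recorded in \cite{Man}.

One point needs care. Our windmill argument, like the proof of \cite[Proposition 2.14]{D}, uses that an angle at $e$ is unchanged when one of its two arguments is twisted about a curve disjoint from $e$. Annular projection distances do not have this property, and the errors can accumulate (see \S\ref{sec:angles}). We obtain the property by passing to a quotient of the angle. We must then check that twists are still large rotations. This is done by induction on multicurves, by bending paths as in \cite{DHS}.

From the literature we use only elementary facts on curves and twists \cite{FM}, and the basic properties of annular distances \cite[\S 2.4]{MM} stated in \S\ref{sec:thin}. The last subsection, which is not needed for Theorem \ref{thm:intro}, relates our axioms to the composite rotating families of \cite{D}.

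\section{Systems of angles and rotating families}

\subsection{Systems of angles}

Let $\Y$ be a set with a symmetric irreflexive relation, called \emph{crossing}. Two elements are \emph{disjoint} if they are distinct and do not cross.

\begin{defi}
A \emph{system of angles} with constant $\theta>0$ consists of a set $\C\subset\Y$ of \emph{centres} and, for each centre $e$, a function $d_e(x,y)\geq0$, defined when $x$ and $y$ cross $e$. Each $d_e$ is symmetric and satisfies the triangle inequality, and the following hold.
\begin{itemize}
\item (Dimension) Every centre crosses some element of $\Y$. Sets of pairwise disjoint centres have bounded size; the largest size is the \emph{dimension} of $\C$.
\item (Closeness) If $x$ and $y$ cross $e$ but not each other, then $d_e(x,y)\leq\theta$.
\item (Height) For each $s\in\Y$ there is a function $\lambda_s\colon\C\to\mathbb N$ such that, if $s$ and two centres $c,e$ cross pairwise and $\lambda_s(c)\leq\lambda_s(e)$, then $d_e(s,c)\leq\theta$.
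\end{itemize}
\end{defi}

We do not ask that $d_e(x,x)=0$. Closeness gives $d_e(x,x)\leq\theta$.

\begin{lemma}[Behrstock inequality]\label{lem:beh}
Let $c$ and $e$ be crossing centres. If $d_c(x,e)>\theta$, then $x$ crosses $e$ and $d_e(x,c)\leq\theta$. Consequently, if $d_c(x,y)>2\theta$, then some $z\in\{x,y\}$ crosses $e$ and satisfies $d_e(z,c)\leq\theta$.
\end{lemma}

\begin{proof}
By closeness, $x$ crosses $e$. The height axiom gives first $\lambda_x(c)<\lambda_x(e)$, and then $d_e(x,c)\leq\theta$. The second statement follows from the triangle inequality for $d_c$.
\end{proof}

\subsection{Rotating families}

Let a group $G$ act on $\Y$, preserving the crossing relation. Given subgroups $\G_c<G$ indexed by the centres, and $V\subset\C$, write $\G(V)$ for the group generated by the $\G_c$, $c\in V$.

\begin{defi}
The family $(\G_c)_{c\in\C}$ is \emph{$L$-rotating} if the following hold.
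\begin{itemize}
\item (Equivariance) Every $g\in\G(\C)$ preserves $\C$, and satisfies $\G_{gc}=g\G_cg^{-1}$ and $d_{gc}(gx,gy)=d_c(x,y)$.
\item (Support) The group $\G_c$ fixes every element that does not cross $c$. If $c$ and $e$ are disjoint centres, then $\G_c$ commutes with $\G_e$, and $d_e(x,\gamma y)=d_e(x,y)$ for all $\gamma\in\G_c$.
\item (Large rotations) If $x$ crosses $c$ and $\gamma\in\G_c\setminus\{1\}$, then $d_c(x,\gamma x)\geq L$.
\end{itemize}
\end{defi}

Call $V\subset\C$ \emph{stable} if it is invariant under $\G(V)$. Keeping only the centres of a stable set gives again an $L$-rotating family, with the same $\theta$.

\subsection{Bases}

For $\calS\subset\C$, let $F(\calS)$ be the free product of the $\G_c$, $c\in\calS$. It acts on $\Y$ through $G$. Let $P(\calS)$ be its quotient by the relators
\[
[\gamma,\ f\gamma'f^{-1}],\qquad c,c'\in\calS,\quad \gamma\in\G_c,\quad \gamma'\in\G_{c'},\quad f\in F(\calS),\quad c\text{ disjoint from }fc'.
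\]
These relators hold in $G$.

\begin{defi}
A \emph{basis} of a stable set $V$ is a subset $\calS\subset V$ that meets every $\G(V)$-orbit in $V$, and such that $P(\calS)\to\G(V)$ is an isomorphism.
\end{defi}

For $R\subset\C$, let $A(R)$ be the quotient of $F(R)$ by the relations $[\G_r,\G_{r'}]=1$, for disjoint $r,r'\in R$. When the $\G_r$ are infinite cyclic, this is a right-angled Artin group. If $R$ is invariant under $\G(W)$, then $\G(W)$ acts on $A(R)$ by conjugating the factors, and there is a natural surjection
\begin{equation}\label{eq:semi}
A(R)\rtimes\G(W)\longrightarrow\G(W\cup R).
\end{equation}

\begin{lemma}[Extending a basis]\label{lem:basis}
Let $W$ be stable, with basis $\calS$, and let $R\subset\C\setminus W$ be $\G(W)$-invariant. Assume that \eqref{eq:semi} is injective. Assume also that the stabiliser in $\G(W)$ of each $r\in R$ is generated by the $\G_w$ with $w\in W$ disjoint from $r$.

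If $\calT$ is a set of representatives of the $\G(W)$-orbits in $R$, then $\calS\cup\calT$ is a basis of the stable set $W'=\G(W\cup R)\cdot(W\cup R)$.
\end{lemma}

\begin{proof}
By equivariance $\G(W')=\G(W\cup R)$, and clearly $\calS\cup\calT$ meets every orbit in $W'$. Put $P=P(\calS\cup\calT)$. We construct an inverse of the map $P\to\G(W')$.

Since $\calS$ is a basis, there is a natural homomorphism $\iota\colon\G(W)\to P$. Let $t\in\calT$, and let $w\in W$ be disjoint from $t$. Writing $w=fc$ with $f\in F(\calS)$ and $c\in\calS$, we see from the relators that $\iota(\G_w)$ commutes with $\G_t$. So the stabiliser of $t$ in $\G(W)$ centralises $\G_t$, both in $G$ and in $P$. Hence the formula
\[
g\gamma g^{-1}\longmapsto\iota(g)\,\gamma\,\iota(g)^{-1}\qquad(g\in\G(W),\ \gamma\in\G_t)
\]
defines a homomorphism $\G_{gt}\to P$ that depends only on $gt$.

If $gt$ and $g't'$ are disjoint, then so are $t$ and $g^{-1}g't'$, and the relators say that the two images commute. We thus obtain an $\iota$-equivariant homomorphism $A(R)\to P$, and so a homomorphism $\G(W')=A(R)\rtimes\G(W)\to P$. The two composites are the identity on generators.
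\end{proof}

\section{Windmills}

\subsection{Statements and definition}

Throughout this section, $(\G_c)_{c\in\C}$ is an $L$-rotating family with $L\geq20\theta$. For $s\in\Y$, let $\St(s)$ be the set of centres that do not cross $s$.

\begin{theo}\label{thm:main}
The set $\C$ has a basis. Moreover, $\G(\C)$ is the quotient of $F(\C)$ by the relations that identify $\gamma\gamma'\gamma^{-1}$, for $\gamma\in\G_c$ and $\gamma'\in\G_e$, with the element of $\G_{\gamma e}$ to which it is equal in $G$.
\end{theo}

We first prove a version of the Greendlinger lemma; compare \cite[Theorem 2.3]{D} and \cite{DHS}.

\begin{theo}\label{thm:green}
For each $s\in\Y$ there is a map $h\mapsto\|h\|$ from $\G(\C)$ to a well-ordered set, with the following property. If $h\notin\G(\St(s))$, there are a centre $w$, crossing both $s$ and $hs$, and an element $\sigma\in\G_w$, such that
\[
d_w(s,hs)\geq L-16\theta\qquad\text{and}\qquad\|\sigma h\|<\|h\| .
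\]
In particular, the stabiliser of $s$ in $\G(\C)$ is $\G(\St(s))$.
\end{theo}

Fix $s\in\Y$. If a stable set $W$ contains $\St(s)$, then every point of the orbit $\G(W)s$ crosses every centre outside $W$. So the next definition makes sense.

\begin{defi}
A \emph{windmill} is a stable set $W\supset\St(s)$ such that $d_e(x,y)\leq6\theta$ for all $e\in\C\setminus W$ and all $x,y\in\G(W)s$.
\end{defi}

The set $\St(s)$ is a windmill, because $\G(\St(s))$ fixes $s$.

\subsection{Visible centres}

Let $W$ be a windmill, and put $X=\G(W)s$. A centre $r\notin W$ is \emph{visible} if, for every centre $e\notin W$ that crosses $r$, there is $x\in X$ with $d_e(x,r)\leq\theta$. The set $R$ of visible centres is $\G(W)$-invariant. By the definition of a windmill,
\begin{equation}\label{eq:seven}
d_r(s,r')\leq7\theta\qquad\text{whenever }r,r'\in R\text{ cross.}
\end{equation}

\begin{lemma}\label{lem:visible}
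A centre $r\notin W$ is visible if $d_r(x,y)>2\theta$ for some $x,y\in X$. It is also visible if it minimises $\lambda_s$ on $\C\setminus W$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lem:beh}. The second is the height axiom, with $x=s$.
\end{proof}

\subsection{The unfolding}

The \emph{unfolding} of $W$ is the stable set $W'=\G(W\cup R)\cdot(W\cup R)$. Write $A=A(R)$. We consider words $a=\rho_1\cdots\rho_k$, with $\rho_i\in\G_{r_i}\setminus\{1\}$ and $r_i\in R$. Such a word is \emph{shortest} if $k$ is minimal among the words representing the same element of $A$, and we then write $|a|=k$.

The word \emph{begins with} $r$ if, for some $j$, we have $r_j=r$ and $r_1,\dots,r_{j-1}$ are all disjoint from $r$. In a shortest word, neither $\rho_{i+1}\cdots\rho_k$ nor $(\rho_1\cdots\rho_{i-1})^{-1}$ begins with $r_i$, since otherwise two letters could be merged.

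\begin{lemma}[Ping-pong]\label{lem:ping}
Let $r\in R$, and let $a$ be a shortest word that does not begin with $r$. Then for every $x\in X$, the element $ax$ crosses $r$, and $d_r(s,ax)\leq8\theta$.
\end{lemma}

\begin{proof}
We argue by induction on $|a|$. For the empty word, use that $W$ is a windmill. Otherwise write $a=\rho_1a'$, and note that $r_1\neq r$.

If $r_1$ is disjoint from $r$, then $a'$ does not begin with $r$, and we conclude by induction and the support axiom.

Suppose that $r_1$ crosses $r$. As $a'$ does not begin with $r_1$, induction gives $d_{r_1}(\rho_1s,ax)=d_{r_1}(s,a'x)\leq8\theta$. With \eqref{eq:seven},
\[
d_{r_1}(r,ax)\geq d_{r_1}(s,\rho_1s)-7\theta-8\theta>\theta .
\]
By Lemma \ref{lem:beh}, $ax$ crosses $r$ and $d_r(r_1,ax)\leq\theta$. A second use of \eqref{eq:seven} gives $d_r(s,ax)\leq8\theta$.
\end{proof}

\begin{lemma}\label{lem:pivots}
Let $a=\rho_1\cdots\rho_k$ be a shortest word, and put $u_i=\rho_1\cdots\rho_{i-1}r_i$. For all $x,y\in X$ and all $i$, the centre $u_i$ crosses $x$ and $ay$, and
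\[
d_{u_i}(x,ay)\geq L-16\theta>2\theta .
\]
In particular, the map \eqref{eq:semi} is an isomorphism.
\end{lemma}

\begin{proof}
Write $a=b\rho_ib'$, with $b=\rho_1\cdots\rho_{i-1}$. Lemma \ref{lem:ping} applies to $b^{-1}$ and to $b'$, with $r=r_i$. So
\[
d_{u_i}(x,ay)=d_{r_i}(b^{-1}x,\rho_ib'y)\geq d_{r_i}(s,\rho_is)-16\theta .
\]
If $a\neq1$ and $g\in\G(W)$, take $x=s$ and $y=gs$. Then $ags\neq s$ by closeness, so $ag\neq1$ in $G$.
\end{proof}

\begin{prop}[Convexity]\label{prop:convex}
The unfolding $W'$ is a windmill.
\end{prop}

\begin{proof}
We have $\G(W')s=AX$, and $\C\setminus W'$ is $A$-invariant. So it suffices to show that $d_e(x,ay)\leq6\theta$ for $e\in\C\setminus W'$, $x,y\in X$ and $a\in A$. We argue by induction on $|a|$, with the notation of Lemma \ref{lem:pivots}. Note that $e\neq u_i$, since $u_i\in W'$.

Suppose that some $u_i$ is disjoint from $e$. Deleting $\rho_i$ multiplies $a$ on the left by an element of $\G_{u_i}$. This does not change $d_e(x,ay)$, and we conclude by induction.

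Suppose now that every $u_i$ crosses $e$. Put $X_i=\rho_1\cdots\rho_iX$ for $0\leq i\leq k$, and measure all distances with $d_e$. No $A$-translate of $e$ lies in $W\cup R$. Hence each $X_i$ has diameter at most $2\theta$, by Lemma \ref{lem:visible}. Since $r_i$ is visible and $\rho_i$ fixes $r_i$, the centre $u_i$ is within $\theta$ of a point of $X_{i-1}$, and also of a point of $X_i$. By Lemmas \ref{lem:pivots} and \ref{lem:beh}, $u_i$ is within $\theta$ of $x$ or of $ay$. So for each $i\geq1$,
\[
x\text{ is within }2\theta\text{ of a point of }X_i,\quad\text{or}\quad ay\text{ is within }2\theta\text{ of a point of }X_{i-1}.
\]
Let $j\geq0$ be the largest index such that $x$ is within $2\theta$ of a point of $X_j$. Then $ay$ is also within $2\theta$ of a point of $X_j$. Indeed, if $j=k$ then $ay\in X_k$, and otherwise we apply the alternative to $i=j+1$. Therefore $d_e(x,ay)\leq2\theta+2\theta+2\theta$.
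\end{proof}

\subsection{The tower of windmills, and end of the proofs}

Let $W_0=\St(s)$. Given the windmill $W_n$, let $R_n$ be its set of visible centres and $W_{n+1}$ its unfolding. By Lemma \ref{lem:visible}, the minimum of $\lambda_s$ on $\C\setminus W_n$ increases strictly with $n$, as long as this set is non-empty. Thus
\[
\C=\bigcup_{n\in\mathbb N}W_n,\qquad\G(W_{n+1})=A(R_n)\rtimes\G(W_n).
\]

\begin{proof}[Proof of Theorem \ref{thm:green}]
Put $\|h\|=(0,0)$ for $h\in\G(W_0)$. Any other element lies in $\G(W_{n+1})\setminus\G(W_n)$ for a unique $n$, and can be written uniquely as $h=ag$, with $1\neq a\in A(R_n)$ and $g\in\G(W_n)$. Put $\|h\|=(n+1,|a|)$, and order the pairs lexicographically.

Take a shortest word $\rho_1\cdots\rho_k$ for $a$, and set $w=r_1$ and $\sigma=\rho_1^{-1}$. Then $\|\sigma h\|<\|h\|$, and Lemma \ref{lem:pivots} gives $d_w(s,hs)\geq L-16\theta$. In particular $hs\neq s$.
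\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We find a basis by induction on the dimension. The empty set is its own basis. If $\C\neq\emptyset$, choose $s$ to be a centre, and let $V$ be the set of centres disjoint from $s$. The group $\G(V)$ fixes $s$, so $V$ is stable. It has smaller dimension than $\C$, and therefore has a basis.

If $\gamma\in\G_s\cap\G(V)$ and $x$ crosses $s$, then $d_s(x,\gamma x)=d_s(x,x)\leq\theta$, so $\gamma=1$. Hence $\G(W_0)=\G_s\times\G(V)$. Lemma \ref{lem:basis}, with $R=\{s\}$, gives a basis $\calS_0$ of $W_0$.

Now let $r\in R_n$. Apply Theorem \ref{thm:green} to the family restricted to $W_n$, with base point $r$. It shows that the stabiliser of $r$ in $\G(W_n)$ is generated by the $\G_w$ with $w\in W_n$ disjoint from $r$. By Lemma \ref{lem:basis}, a basis $\calS_n$ of $W_n$ therefore extends to a basis $\calS_{n+1}$ of $W_{n+1}$. The union $\calS$ of the $\calS_n$ is a basis of $\C$, since a word involves only finitely many generators.

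Finally, let $\widetilde\G$ be the quotient of $F(\C)$ described in the statement. In $\widetilde\G$, conjugation by a word $f$ sends the factor $\G_c$ to the factor $\G_{fc}$, and the factors of disjoint centres commute. So there is a natural map $P(\calS)\to\widetilde\G$. It is onto, because every centre has the form $fc$ with $f\in F(\calS)$ and $c\in\calS$. The composite $P(\calS)\to\widetilde\G\to\G(\C)$ is an isomorphism, and hence so are both maps.
\end{proof}

\section{Application to Dehn twists, and Theorem \ref{thm:intro}}

Let $\Y$ be the set of curves of $\Sigma$, two curves crossing when their geometric intersection number $i(x,y)$ is positive. Let $G=\MCG$ and $\G_c=\langle T_c^N\rangle$.

\subsection{Angles from intersection numbers}\label{sec:angles}

For curves $x,y$ crossing $e$, put
\[
\omega_e(x,y)=1+\frac{i(x,y)}{i(x,e)\,i(y,e)},\qquad D_e(x,y)=\inf\sum_{j=0}^{k-1}\omega_e(z_j,z_{j+1}).
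\]
The infimum is taken over all sequences $x=z_0,\dots,z_k=y$ of curves crossing $e$, with $k\geq1$.

The functions $D_e$ form an $\MCG$-equivariant system of angles with $\theta=2$, in which every curve is a centre. Indeed, if $i(x,y)=0$ then $\omega_e(x,y)=1$. For the height axiom, take $\lambda_s=i(s,\cdot)$: if $i(s,c)\leq i(s,e)$, then $\omega_e(s,c)\leq2$.

We now force the invariance required by the support axiom. A \emph{multicurve} $\mu$ is a possibly empty set of pairwise disjoint curves. Let $\C_\mu$ be the set of curves disjoint from every curve of $\mu$; by our convention, $\C_\mu\cap\mu=\emptyset$. For $e\in\C_\mu$, put
\[
K^\mu_e=\G\big(\mu\cup\C_{\mu\cup\{e\}}\big),\qquad d^\mu_e(x,y)=\inf_{h\in K^\mu_e}D_e(x,hy).
\]
The group $K_e^\mu$ fixes $e$, so it preserves $D_e$. Hence $d_e^\mu$ is symmetric and satisfies the triangle inequality. Since $d^\mu_e\leq D_e$, we obtain a system of angles with $\theta=2$, whose set of centres is $\C_\mu$.

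The family $(\G_c)_{c\in\C_\mu}$ satisfies the equivariance axiom, because $\G(\C_\mu)$ fixes each curve of $\mu$. It satisfies the support axiom by the definition of $K^\mu_e$. It remains to prove that the rotations are large.

The following example, which is not used in the proof, shows why we do not work with annular distances. Let $i(a,b)=1$, and suppose that the boundary $e$ of a neighbourhood of $a\cup b$ is a curve. For $N\geq2$, the product $T_a^NT_b^N$ has fractional Dehn twist coefficient $1/2$ along $e$. So it has unbounded orbits in the annular complex of $e$, although $a$ and $b$ are disjoint from $e$.

\subsection{Thin paths}\label{sec:thin}

A \emph{thin path around $e$} is a sequence of curves $t_0,\dots,t_l$, with $l\geq1$, such that $i(t_j,e)\in\{1,2\}$ for all $j$. Its \emph{cost} is $\sum_{j=1}^l(1+i(t_{j-1},t_j))$. We produce thin paths by a classical surgery. Extend $i$ bilinearly to finite positive combinations of curves, and write $\hat z=z/i(z,e)$.

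\begin{lemma}[Surgery]\label{lem:surgery}
Let $z$ cross $e$, and let $y$ be a finite positive combination of curves. There is a curve $t$ with $i(t,e)\in\{1,2\}$ and $i(t,y)\leq2\,i(\hat z,y)+i(e,y)$.
\end{lemma}

\begin{proof}
If $i(z,e)\leq2$, take $t=z$. Otherwise, draw $e$, $z$ and the curves of $y$ pairwise in minimal position and without triple points, using parallel copies for repeated curves. The curve $e$ cuts $z$ into $i(z,e)$ arcs. By averaging, there are two consecutive arcs $\alpha,\beta$ whose total weighted intersection with $y$ is at most $2\,i(\hat z,y)$.

If one of them joins the two sides of $e$, close it up with a subarc of $e$. After a small perturbation, the result meets $e$ once.

If not, $\alpha$ has both ends on one side of $e$, and $\beta$ has both ends on the other. Close up $\alpha\cup\beta$ with the subarc of $e$ that joins its two ends and avoids the common endpoint of $\alpha$ and $\beta$. After a small perturbation, this simple closed curve meets $e$ twice. It forms no bigon with $e$, because $\alpha$ and $\beta$ form none.

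In both cases we obtain a curve $t$ with $i(t,e)\in\{1,2\}$, and the subarc of $e$ contributes at most $i(e,y)$ to $i(t,y)$.
\end{proof}

\begin{lemma}\label{lem:thin}
If $g\in\MCG$ fixes $e$ and $D_e(x,gx)<L$, then some curve $s$ is joined to $gs$ by a thin path around $e$ of cost at most $14L$.
\end{lemma}

\begin{proof}
Choose $x=z_0,\dots,z_k=gx$ such that the numbers $\omega_j=\omega_e(z_j,z_{j+1})$, $0\leq j<k$, have sum less than $L$. Extend the sequence by $z_{j+k}=gz_j$. Apply Lemma \ref{lem:surgery} to $z_j$ twice, first with $y=\hat z_j+\hat z_{j+1}$ to get a curve $p_j$, and then with $y=p_{j-1}+p_j$ to get a curve $q_j$. Make the choices so that $p_{j+k}=gp_j$ and $q_{j+k}=gq_j$. Then
\begin{align*}
i(p_j,\hat z_j+\hat z_{j+1})&\leq2\,i(\hat z_j,\hat z_{j+1})+2=2\omega_j,\\
i(q_j,p_{j-1}+p_j)&\leq2(2\omega_{j-1}+2\omega_j)+4\leq6(\omega_{j-1}+\omega_j).
\end{align*}
By periodicity, the thin path $q_0,p_0,q_1,\dots,p_{k-1},q_k=gq_0$ has cost at most $2k+12\sum_{j=0}^{k-1}\omega_j\leq14L$.
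\end{proof}

We will use the annular distance $\delta_e(x,y)$ of \cite[\S 2.4]{MM}, defined for curves crossing $e$. It is symmetric and $\MCG$-equivariant, it satisfies the triangle inequality, and $\delta_e(x,T_e^nx)\geq|n|$ for all $n$. (On the closed torus, give $e$ the slope $\infty$, and let $\delta_e$ be the absolute difference of slopes.)

\begin{lemma}\label{lem:twist}
For every $M$ there is an integer $n(M)$ with the following property. Let $\mu$ be a multicurve, $e\in\C_\mu$, and $\tau$ a product of powers of twists about curves of $\mu$. If a thin path around $e$ of cost at most $M$ joins a curve $s$ to $T_e^n\tau s$, then $|n|\leq n(M)$.
\end{lemma}

\begin{proof}
Up to $\MCG$, there are finitely many triples of curves with bounded pairwise intersection numbers. So $\delta_e(t_{j-1},t_j)\leq B$ along the path, for some integer $B$ depending only on $M$ and $\Sigma$. With $g=T_e^n\tau$, this gives $\delta_e(s,gs)\leq MB$. Choose a curve $t$ that crosses $e$ and is disjoint from $\mu$. Then $g^kt=T_e^{nk}t$, so for all $k\geq1$,
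\[
k|n|\leq\delta_e(t,g^kt)\leq2\delta_e(t,s)+kMB .
\]
Letting $k\to\infty$ gives $|n|\leq MB$.
\end{proof}

\subsection{Big twists are large rotations}

\begin{prop}\label{prop:large}
For all $k\geq0$ and $L>0$ there is an integer $N(k,L)$ such that, if $N\geq N(k,L)$ and $\mu$ is a multicurve with $k$ curves, then $(\G_c)_{c\in\C_\mu}$ is $L$-rotating for the angles $d_c^\mu$.
\end{prop}

\begin{proof}
We use downward induction on $k$. For large $k$ there is no centre, and nothing to prove. For the inductive step, let
\[
N\geq N(k,L):=\max\{N(k+1,14L+40),\ n(14L)+1\}.
\]
Suppose that $d_e^\mu(x,\rho x)<L$ for some $e\in\C_\mu$ and $\rho\in\G_e\setminus\{1\}$. Put $\nu=\mu\cup\{e\}$. The groups $\G_e$, $\G(\mu)$ and $\G(\C_\nu)$ commute with one another and fix $e$. So there are $\tau\in\G(\mu)$ and $h\in\G(\C_\nu)$ with $D_e(x,\rho\tau hx)<L$. By Lemma \ref{lem:thin}, there is a thin path around $e$
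\[
s=t_0,\ \dots,\ t_l=\rho\tau hs,\qquad\text{of cost at most }14L .
\]

By induction, the family indexed by $\C_\nu$ is $(14L+40)$-rotating. Since $20\theta=40$, Theorem \ref{thm:green} applies to it, with base point $s$. Keeping $s,\rho,\tau$ fixed, choose $h\in\G(\C_\nu)$ with $\|h\|$ minimal among the elements for which such a path exists.

If $hs=s$, the path joins $s$ to $\rho\tau s$. This contradicts Lemma \ref{lem:twist}, because $\rho=T_e^n$ with $|n|\geq N$.

So $hs\neq s$, and Theorem \ref{thm:green} gives $w\in\C_\nu$ and $\sigma\in\G_w$ with $d^\nu_w(s,hs)>14L$ and $\|\sigma h\|<\|h\|$. Note that $\rho\tau\in K_w^\nu$. If every $t_j$ crossed $w$, we would have
\[
d_w^\nu(s,hs)\leq D_w(s,\rho\tau hs)\leq\sum_{j=1}^l\big(1+i(t_{j-1},t_j)\big)\leq14L .
\]
Hence some $t_j$ does not cross $w$, and $\sigma$ fixes it. As $\sigma$ also fixes $e$, the sequence
\[
t_0,\ \dots,\ t_j=\sigma t_j,\ \sigma t_{j+1},\ \dots,\ \sigma t_l=\rho\tau(\sigma h)s
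\]
is a thin path around $e$ with the same cost. This contradicts the minimality of $\|h\|$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:intro}}

One more lemma is needed to show that bases are infinite.

\begin{lemma}\label{lem:infinite}
There is $B=B(\Sigma)$ such that every $\MCG$-orbit of curves contains distinct curves $c_0,c_1,c_2,\dots$ with $D_w(c_m,c_n)\leq B$ whenever $w$ crosses $c_m$ and $c_n$.
\end{lemma}

\begin{proof}
There are finitely many orbits, so it suffices to treat one. Take $c_0$ in it, and put $c_1=T_tc_0$ for some curve $t$ crossing $c_0$. Then $Q=i(c_0,c_1)$ is positive. Let $p=N(0,40)$, and define $c_{j+1}=T_{c_j}^pc_{j-1}$. We have $i(c_j,c_{j+1})=Q$ and $i(c_{j-1},c_{j+1})=pQ^2$, by the formula $i(T_c^px,x)=p\,i(c,x)^2$. Proposition \ref{prop:large} gives $D_{c_j}(c_{j-1},c_{j+1})\geq40$.

For $j<n$, the curve $c_n$ crosses $c_j$, and $D_{c_j}(c_{j+1},c_n)\leq2$. This is clear for $j=n-1$. If it holds for $j+1$, then $D_{c_{j+1}}(c_j,c_n)\geq38$, and Lemma \ref{lem:beh} gives it for $j$. In particular the $c_j$ are distinct. Symmetrically, $D_{c_j}(c_m,c_{j-1})\leq2$ for $m<j$. So $D_{c_j}(c_m,c_n)\geq36$ for $m<j<n$.

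Let $w$ cross $c_m$ and $c_n$, with $m\leq n$, and let $J$ be the set of $j\in[m,n]$ such that $c_j$ crosses $w$. Two consecutive indices in $[m,n]$ cannot both be missing from $J$, since $w$ would then cross no later term of the sequence. By Lemma \ref{lem:beh}, each $j\in J$ satisfies $D_w(c_m,c_j)\leq2$ or $D_w(c_j,c_n)\leq2$. Take the largest $j\in J$ satisfying the first inequality. Either $j=n$, or the next index $j'\leq j+2$ of $J$ satisfies the second. In both cases $D_w(c_m,c_n)\leq5+pQ^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $L=B+40$ and $N\geq N_0:=N(0,L)$. By Proposition \ref{prop:large} with $\mu=\emptyset$, the family of all the groups $\G_c$ is $L$-rotating for the angles $d_c^\emptyset$. An $\MCG$-invariant set $\C$ of curves is stable, so Theorem \ref{thm:main} applies to it. Each $\G_c$ is infinite cyclic, so it is enough to impose the relations on the generators $T_c^N$. This gives the two presentations, with $\calS$ a basis of $\C$.

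It remains to see that $\calS$ is infinite. Take curves $c_j\in\C$ as in Lemma \ref{lem:infinite}. If $c_n=hc_m$ with $h\in\G(\C)$ and $m\neq n$, then Theorem \ref{thm:green} gives a curve $w$ with
\[
D_w(c_m,c_n)\geq d_w^\emptyset(c_m,c_n)\geq L-32>B,
\]
which is impossible. So $\G(\C)$ has infinitely many orbits in $\C$, and $\calS$ meets all of them.
\end{proof}

\subsection{Comparison with composite rotating families}

We finally deduce the abstract statement \cite[Theorem 2.2]{D} from Theorem \ref{thm:main}. We use the notation of \cite[Definitions 1.2 and 2.1]{D}, with two conventions.

First, a rotation $\psi$ around $X$ is understood to satisfy $d_Y^\sphericalangle(W,\psi Z)=d_Y^\sphericalangle(W,Z)$ when $Y$ is inactive for $X$. This is how rotations are used in the proof of \cite[Proposition 2.14]{D}, although their definition asks only that $d_Y^\sphericalangle(\psi W,\psi Z)=d_Y^\sphericalangle(W,Z)$. Second, every element is active for some other element.

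Neither convention can simply be dropped. Without the first, one could double every element of a family with one coordinate and abelian rotation groups, declaring twins inactive. Without the second, one could keep a single pair of twins. In both cases twins have the same rotation group, whereas the first presentation of \cite[Theorem 2.2]{D} makes their groups independent.

Let every element be a centre, and say that two elements cross if they are distinct and active. The dimension is at most the number of coordinates. Put $d_e=d_e^\sphericalangle+2\kappa$. Since $d^\pi_e-\kappa\leq d_e^\sphericalangle\leq d_e^\pi$, the function $d_e$ satisfies the triangle inequality. Closeness, properness in each coordinate, and the conclusions of Lemma \ref{lem:beh} all hold with the constant $\eta=\theta+2\kappa$. Equivariance and support hold by assumption.

If $x$ crosses $e$, proper isotropy gives $\gamma\in\G_x$ with $d_x(e,\gamma e)>2\eta$. So, from any centre that crosses $x$, one of the two elements $e,\gamma e$ is seen within $\eta$ of $x$. Both lie in the coordinate of $e$. This is the transfer trick of \cite{D}, and it has two consequences. One is that $d_e(x,\rho x)\geq\Theta_{Rot}-2\eta$ for $\rho\in\G_e\setminus\{1\}$. The other, by properness in each coordinate, is that $\{e: d_e(s,c)>3\eta\}$ is finite for all $s$ and $c$.

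For the height axiom, fix $s$, and write $e\prec c$ if $s,c,e$ cross pairwise and $d_e(s,c)>4\eta$. In a chain $e_1\prec\dots\prec e_n=c$, each $e_j$ with $j<n$ crosses $c$ and satisfies $d_{e_j}(s,c)>3\eta$. Indeed, this is clear for $j=n-1$. If it holds for $j+1$, then $d_{e_{j+1}}(s,e_j)\leq\eta$ gives $d_{e_{j+1}}(e_j,c)>2\eta$. Hence $e_j$ crosses $c$ and $d_{e_j}(e_{j+1},c)\leq\eta$, which gives the claim for $j$.

Applied to subchains, the claim shows that the $e_j$ are distinct. So the chains ending at $c$ have bounded length, and we let $\lambda_s(c)$ be the maximal length. The height axiom then holds with constant $4\eta$, and Theorem \ref{thm:main} applies as soon as $\Theta_{Rot}\geq82\eta$.

{\small
\begin{thebibliography}{CMM}

\bibitem[Beh]{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006), 1523--1578.

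\bibitem[BBF]{BBF} M. Bestvina, K. Bromberg, K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015), 1--64.

\bibitem[B+]{B+} M. Bestvina, R. Dickmann, G. Domat, S. Kwak, P. Patel, E. Stark, \emph{Free products from spinning and rotating families}, arXiv:2010.10735.

\bibitem[CLM]{CLM} M. Clay, C. Leininger, J. Mangahas, \emph{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. 6 (2012), 249--278.

\bibitem[CMM]{CMM} M. Clay, J. Mangahas, D. Margalit, \emph{Right-angled Artin groups as normal subgroups of mapping class groups}, arXiv:2001.10587.

\bibitem[D]{D} F. Dahmani, \emph{The normal closure of big Dehn twists and plate spinning with rotating families}, Geom. Topol. 22 (2018), 4113--4144; arXiv:1703.08968.

\bibitem[DGO]{DGO} F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

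\bibitem[DHS]{DHS} F. Dahmani, M. Hagen, A. Sisto, \emph{Dehn filling Dehn twists}, arXiv:1812.09715.

\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[HT]{HT} H. Hamidi-Tehrani, \emph{Groups generated by positive multi-twists and the fake lantern problem}, Algebr. Geom. Topol. 2 (2002), 1155--1178.

\bibitem[I]{I} N. Ivanov, \emph{Fifteen problems about the mapping class groups}, in Problems on mapping class groups and related topics, Proc. Sympos. Pure Math. 74, Amer. Math. Soc., 2006.

\bibitem[K]{K} T. Koberda, \emph{Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal. 22 (2012), 1541--1590.

\bibitem[Man]{Man} J. Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. 19 (2010), 1468--1480.

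\bibitem[MM]{MM} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\end{thebibliography}
}

\end{document}
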